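\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\sigma}
\numberwithin{equation}{section}

\begin{document}
\title{Exact minimax tests and non-asymptotic rates of signal detection with arbitrary variances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study signal detection in the Gaussian sequence model with known but arbitrary variances, at a fixed noise level. We first prove that the support of a least favourable prior meets every convex subset of the alternative in at most one point. This yields tests that are exactly minimax, with no constant and no remainder term. It applies to $l_1$ separation over every convex solid class, and to sup-norm separation over every convex translation-invariant class, including deconvolution problems. We then obtain one formula for the $l_q$ minimax rate, $0<q<\infty$, over all solid classes that satisfy a rounding condition not involving the variances. For $l_p$ bodies and $l_2$ separation, the rate is given by a scalar inequality, with constants depending only on the two error probabilities.
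\end{abstract}

\section{Introduction}
Let $J$ be $\{1,\dots,N\}$ or $\mathbb N^*$. We observe
\begin{equation}\label{model}
Y_j=\theta_j+\sigma_j\epsilon_j,\qquad j\in J,
\end{equation}
where the $\epsilon_j$ are independent standard Gaussian variables and the $\sigma_j>0$ are known. The problem is to decide whether $\theta=0$. A linear inverse problem in white noise of level $\sigma$ takes this form in the singular basis of its operator, with $\sigma_j=\sigma/b_j$ and $(b_j)$ the singular values.

Fix $\alpha\in\,]0,1[$. For a set $A$ of alternatives, the minimax error of the second kind is
$$\beta_\alpha(A)=\inf_{\Phi}\ \sup_{\theta\in A}\ \EE_\theta(1-\Phi),$$
where $\Phi$ ranges over the possibly randomized tests of level $\alpha$. A level-$\alpha$ test attaining the infimum is called a \emph{minimax test}. For a class $\Theta$ and $\beta\in\,]0,1-\alpha[$, the \emph{minimax rate} $\rho_q(\Theta,\alpha,\beta)$ is the infimum of the $\rho>0$ such that some level-$\alpha$ test has power at least $1-\beta$ on $\{\theta\in\Theta:\|\theta\|_q\ge\rho\}$. A non-asymptotic theory should find the minimax test where this is possible. Where it is not, it should give the rate for every sequence $(\sigma_j)$.

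Few minimax tests are known at a fixed noise level. The main examples are the linear test against a convex alternative (see Burnashev \cite{Bur}, who also gives rules for reducing the alternative) and the $\chi^2$ test against the complement of a ball \cite{LR}. For the usual nonparametric alternatives, optimality is known in the limit: see Ermakov \cite{Erm} for ellipsoids, Ingster \cite{Ing} for $l_q$ separation, Lepski and Tsybakov \cite{LT} for the sup-norm, and the monograph \cite{IS}. Ingster, Sapatinas and Suslina \cite{ISS} treat inverse problems with regularly growing variances.

Non-asymptotic rates were introduced by Baraud \cite{Bar}. Laurent, Loubes and Marteau \cite{LLM} extended them to Model (\ref{model}). Their bounds for sparse vectors and for $l_p$ bodies do not always match, and their upper bound for $l_p$ bodies requires polynomial or exponential variances. The sparse case was settled by Collier, Comminges and Tsybakov \cite{CCT} for equal variances, and by Chhor, Mukherjee and Sen \cite{CMS} in general. Li and Neykov \cite{LN} treat quadratically convex classes, and Jia and Polyanskiy \cite{JP} compare testing with estimation over convex orthosymmetric classes. Abdalla, Paouris and Vershynin \cite{APV} give a general lower bound, which they prove sharp under regularity conditions.

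This paper contains two results. The first is exact. Theorem \ref{th:support} shows that two support points of a least favourable prior can never be joined by a segment lying in the alternative. Hence, when the alternative is the orbit of a convex set under a compact group, a single orbit is least favourable, and it is found by a concave maximization (Theorem \ref{th:orbit}). This contains the two classical examples, and it solves the $l_1$ and sup-norm problems over large families of classes. The proof combines the convexity of Bayes acceptance regions, due to Birnbaum \cite{Bir}, with Pr\'ekopa's theorem \cite{Pre}. We have not found the conclusion in the literature.

The exact result does not cover $l_2$ separation in general. For this norm, and for all $l_q$ norms, Theorems \ref{th:lower} and \ref{th:upper} determine the rate up to constants, for arbitrary variances. They cover sparse vectors, ellipsoids, $l_p$ and Orlicz bodies, finite intersections of these, and matroid constraints. Optimizing over product priors is the method of Ingster and Suslina \cite{IS}. We link it to the class through randomized rounding, a tool from combinatorial optimization \cite{BKNS,CVZ}. Adaptation is not considered.

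Section 2 presents the exact tests, and Section 3 the lower and upper bounds. Section 4 computes the $l_2$ rates. The proofs are given in Section 5 and in the Appendix.

\medskip
We use the following notation. The law of $Y$ is $\PP_\theta$. We set $\ip{\theta}{\eta}=\sum_j\theta_j\eta_j/\sigma_j^2$ and denote by $H$ the corresponding Hilbert space. For $\theta\in H$, $\PP_\theta$ is equivalent to $\PP_0$, with density $\exp(\ip{\theta}{Y}-\|\theta\|_\sigma^2/2)$. For a prior $\pi$ on $H$, $L_\pi$ is the density of $\int\PP_\theta\,d\pi(\theta)$ with respect to $\PP_0$, and
$$\beta_\alpha(\pi)=\inf_\Phi\int\EE_\theta(1-\Phi)\,d\pi(\theta).$$
A prior $\pi$ on $A$ is \emph{least favourable} if $\beta_\alpha(\pi)=\beta_\alpha(A)$. We write $|\eta|\le|\theta|$ when $|\eta_j|\le|\theta_j|$ for all $j$. A non-empty class $\Theta\subset\RR^J$ is \emph{solid} if $\theta\in\Theta$ and $|\eta|\le|\theta|$ imply $\eta\in\Theta$.

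\section{Exact minimax tests}
Throughout this section the alternative satisfies the following assumption.
\begin{itemize}
\item[{\bf (A)}] $A$ is a non-empty closed subset of $H$ and $0\notin A$. If $J$ is infinite, $A$ is compact.
\end{itemize}

\subsection{Least favourable priors}
\begin{theo}\label{th:support}
Assume (A).
\begin{enumerate}
\item There exists a least favourable prior. The minimax test exists and is almost surely unique. For every least favourable $\pi$, it equals $\un_{L_\pi>t}$, where $\PP_0(L_\pi>t)=\alpha$.
\item The support of a least favourable prior meets every convex subset of $A$ in at most one point.
\end{enumerate}
\end{theo}

Let $G$ be a compact group acting continuously on $H$ by linear isometries. We denote by $\pi_\theta$ the law of $g\theta$ when $g$ is uniform on $G$.

\begin{theo}\label{th:orbit}
Assume that $A=G\cdot(D_1\cup\dots\cup D_m)$ satisfies (A), where the $D_i$ are non-empty and convex. Then some mixture of $\pi_{\theta^{(1)}},\dots,\pi_{\theta^{(m)}}$, with $\theta^{(i)}\in D_i$, is least favourable. When $m=1$ and $D=D_1$, the following hold.
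\begin{enumerate}
\item The function $\theta\mapsto\beta_\alpha(\pi_\theta)$ is log-concave on $D$ and has a unique maximizer $\theta^*$ there. Moreover
$$\beta_\alpha(A)=\beta_\alpha(\pi_{\theta^*}),$$
and the likelihood ratio test against $\pi_{\theta^*}$ is the minimax test.
\item If $g\in G$ and $gD=D$, then $g\theta^*=\theta^*$.
\item If $G$ contains $-\mathrm{Id}$, then $\lambda\theta^*\notin D$ for $0<\lambda<1$.
\end{enumerate}
\end{theo}

{\bf Comments:}
\begin{enumerate}
\item With $G$ trivial we recover the case of a convex alternative. With equal variances, $G=O(N)$ and $D$ a half-space, we recover the $\chi^2$ test.
\item The Hunt--Stein theorem \cite{LR} reduces the problem to invariant priors, that is, to arbitrary mixtures of orbits. The new point is that no mixing over $D$ is needed.
\item The case $m>1$ covers a union of several classes, each with its own separation radius.
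\end{enumerate}

\subsection{Separation in $l_1$ norm}
\begin{cor}\label{cor:l1}
Let $0<q\le1$, let $\Theta$ be convex and solid, and assume that $A=\{\theta\in\Theta:\|\theta\|_q\ge\rho\}$ satisfies (A). There is a unique $\theta^*\in A$ with non-negative coordinates such that the uniform prior on the points $(\pm\theta_j^*)_{j\in J}$ is least favourable. The minimax test rejects when
\begin{equation}\label{logcosh}
\sum_{j\in J}\ln\cosh\left(\theta_j^*Y_j/\sigma_j^2\right)
\end{equation}
exceeds its $1-\alpha$ quantile under $\PP_0$.
\end{cor}

{\bf Comments:}
\begin{enumerate}
\item Testing over $\Theta$ is thus exactly as hard as testing over the hardest hyperrectangle contained in $\Theta$. In estimation, the analogous principle of Donoho, Liu and MacGibbon \cite{DLM} holds for the minimax risk up to a factor $1.25$.
\item For $\Theta=\RR^N$ and equal variances, points 2 and 3 of Theorem \ref{th:orbit}, applied to the signed permutations, give $\theta_j^*=\rho N^{-1/q}$. The test (\ref{logcosh}) is then minimax for all $N$, $\rho$ and $\alpha$. Tests of this form are known to be asymptotically minimax \cite{Ing,IS}.
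\item For $k$-sparse vectors, equal variances and $q=1$, take the same group, and let $D$ consist of the non-negative vectors supported on $\{1,\dots,k\}$ with sum at least $\rho$. The uniform prior on the vectors with $k$ entries $\pm\rho/k$ and all other entries zero is least favourable.
\item Let $\theta$ be an $n\times n'$ matrix observed with equal variances. Suppose that under the alternative its $k$ largest singular values have sum at least $\rho$. This includes the operator and nuclear norms. Take $G=O(n)\times O(n')$ and $D=\{\sum_{i\le k}\theta_{ii}\ge\rho\}$. Points 2 and 3 show that the uniform prior on the matrices of rank $k$ with all non-zero singular values equal to $\rho/k$ is least favourable.
\item Corollary \ref{cor:l1} fails for $q=2$. For $\Theta=\RR^N$, $N\ge2$, and equal variances, the unique minimax test is the $\chi^2$ test.
\end{enumerate}

\subsection{Separation in sup-norm}
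If $\Theta\subset\RR^N$ is closed and convex, $\{\theta\in\Theta:\|\theta\|_\infty\ge\rho\}$ is a union of $2N$ convex sets. Every least favourable prior therefore has at most $2N$ atoms.

For functions on the circle $\mathbb T$, one orbit is enough. Consider the model
$$dZ(x)=(K*f)(x)\,dx+\sigma\,dW(x),\qquad x\in\mathbb T,$$
where $K$ is a finite signed measure with non-zero Fourier coefficients. The direct model corresponds to $K=\delta_0$.

\begin{cor}\label{cor:sup}
Let $\mathcal F$ be a convex compact subset of $C(\mathbb T)$, invariant under translations and under $f\mapsto-f$. Assume that $A=\{f\in\mathcal F:\|f\|_\infty\ge\rho\}$ is not empty, with $\rho>0$. There is a unique $f^*\in\mathcal F$ with $f^*(0)\ge\rho$ such that a uniform translate of $\pm f^*$ is least favourable. The minimax test rejects for large values of
$$\int_{\mathbb T}\cosh\left(\sigma^{-2}\int_{\mathbb T}(K*f^*)(x-u)\,dZ(x)\right)du .$$
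\end{cor}
This applies to all H\"older balls, at every noise level.

\section{Lower and upper bounds in $l_q$ norm}
Let $0<q<\infty$ and $w(z)=e^{z^2}-1$. For a solid class $\Theta$, define
\begin{equation}\label{omega}
\omega_q(\Theta)=\inf_{c}\ \sup\Big\{\|\theta\|_q:\ \theta\in\Theta,\ \sum_{j\in J}c_j\,w(\theta_j/\sigma_j)\le1\Big\},
\end{equation}
where the infimum is over the sequences with $c_j\ge0$ and $\sum_jc_j^2\le1$.

\subsection{Lower bounds}
A random sequence is called \emph{simple} if it takes finitely many values, each with finite support. The next condition says that the coordinates of a random element of $\Theta$ can be made independent at a moderate cost.

\begin{defi}
A solid class $\Theta$ is \emph{$\kappa$-roundable} in $l_q$, with $\kappa\ge1$, if the following holds. For every $r>0$ and every simple random $\theta\in\Theta$ with $\|\theta\|_q=r$, there is a simple random $\xi$ with independent non-negative coordinates such that:
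\begin{enumerate}
\item[(R1)] $\EE\,h(\xi_j^2)\le\EE\,h(\theta_j^2)$ for all $j$ and all non-decreasing convex $h$;
\item[(R2)] with probability at least $1/\kappa$, there is $\eta\in\Theta$ with $|\eta|\le\xi$ and $\|\eta\|_q\ge r/\kappa$.
\end{enumerate}
\end{defi}

\begin{theo}\label{th:lower}
If $\Theta$ is $\kappa$-roundable in $l_q$, then for every sequence $(\sigma_j)$,
$$\rho_q(\Theta,\alpha,\beta)\ge(1-\alpha-\beta)^{1/2}\kappa^{-3/2}\,\omega_q(\Theta).$$
\end{theo}

\begin{prop}\label{pr:round}
The following classes are $\kappa$-roundable in $l_q$.
\begin{enumerate}
\item The class $\{\theta:\sum_j\varphi_{ij}(|\theta_j|)\le1\text{ for all }i\}$, where the $\varphi_{ij}$ are non-decreasing and vanish at $0$, and for each $j$ at most $\Delta$ of them are not identically zero. Here $\kappa=128\Delta\vee(16\Delta)^{1/q}$.
\item The vectors whose support is independent in a given matroid on a finite set $J$. Here $\kappa=32\vee4^{1/q}$.
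\item For $q\le2$, every solid class such that $\{(|\theta_j|^q)_j:\theta\in\Theta\}$ is convex. Here $\kappa=1$.
\end{enumerate}
\end{prop}

\subsection{Upper bounds}
\begin{theo}\label{th:upper}
Let $c_j\ge0$ with $\sum_jc_j^2\le1$, and set
$$T_c=\sum_{j\in J}c_j\left(e^{Y_j^2/(8\sigma_j^2)}-2/\sqrt3\right),$$
understood as the lower limit of the partial sums if $J$ is infinite. The test $\un_{T_c>\alpha^{-1/2}}$ has level $\alpha$. There is a constant $C=C(\alpha,\beta)\ge1$ such that its power is at least $1-\beta$ whenever
$$\sum_jc_j\,w\big(\theta_j/(C\sigma_j)\big)\ge1 .$$
Consequently $\rho_q(\Theta,\alpha,\beta)\le C\,\omega_q(\Theta)$ for every solid class $\Theta$.
\end{theo}

{\bf Comments:}
\begin{enumerate}
\item For the classes of Proposition \ref{pr:round}, $\omega_q(\Theta)$ is the minimax rate, up to constants free of $J$ and of $(\sigma_j)$.
\item The same statistic serves for dense and for sparse signals. Only its weights depend on the class.
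\item Point 1 of Proposition \ref{pr:round} contains sparse vectors, ellipsoids and $l_p$ bodies, with $\Delta=1$. It also contains vectors supported on a matching of a graph, with $\Delta=2$. Point 3 contains the quadratically convex classes when $q=2$, and all convex solid classes when $q\le1$.
\end{enumerate}

\section{Minimax rates over ellipsoids and $l_p$ bodies}
\subsection{A bias--variance formula}
For $q=2$, the quantity (\ref{omega}) is an optimal trade-off over thresholds $\tau_j\in[0,\infty]$. Set
$$V(\tau)=\Big(\sum_{j}\sigma_j^4e^{-\tau_j^2}\Big)^{1/2},\qquad B(\tau)=\sup_{\theta\in\Theta}\sum_j\big(\theta_j^2\wedge\sigma_j^2\tau_j^2\big),$$
and $\cR(\Theta)=\inf_\tau\{V(\tau)+B(\tau)\}$.

\begin{prop}\label{pr:bv}
Every solid class satisfies $\omega_2^2(\Theta)\le\cR(\Theta)\le3\,\omega_2^2(\Theta)$.
\end{prop}

{\bf Comments:}
\begin{enumerate}
\item The choice $\tau_j=0$ for $j\le D$ and $\tau_j=\infty$ for $j>D$ gives the trade-off of \cite{LLM} for ellipsoids.
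\item For a matroid, $B(\tau)$ is the largest weight of an independent set for the weights $\sigma_j^2\tau_j^2$. Then $\cR(\Theta)$ is the value of a convex program in $(\tau_j^2)$.
\item Some condition on $\Theta$ is needed in Theorem \ref{th:lower}. Let $\sigma_j=1$, and let $\Theta$ consist of the vectors supported in one of $m\ge2$ disjoint blocks of size $m$. If $B(\tau)\le m/2$, at least half of the $\tau_j$ are at most $1$, so $\cR(\Theta)\ge m/3$. Yet a Bonferroni combination of $m$ chi-square tests gives $\rho_2^2\le C(\alpha,\beta)\sqrt{m\ln m}$.
\end{enumerate}

\subsection{An explicit rate}
Let $\Theta_\varphi=\{\theta:\sum_j\varphi_j(|\theta_j|)\le1\}$. We assume that each $\varphi_j:[0,\infty[\,\to[0,\infty[$ is non-decreasing, that $\varphi_j(0)=0$, and that $\varphi_j(t)/t^2$ is non-increasing. Define
$$u_j(r)=\inf\{t>0:\varphi_j(t)\le t^2/r^2\}\in[0,\infty]$$
and
\begin{equation}\label{rstar}
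r_*=\inf\Big\{r>0:\ \sum_{j:\,u_j(r)\le r}\sigma_j^4\exp\big(-u_j(r)^2/\sigma_j^2\big)\le r^4\Big\}.
\end{equation}

\begin{theo}\label{th:explicit}
There are positive constants $C_1,C_2$, depending only on $\alpha$ and $\beta$, such that for all $J$, $(\varphi_j)$ and $(\sigma_j)$,
$$C_1r_*\le\rho_2(\Theta_\varphi,\alpha,\beta)\le C_2r_*.$$
\end{theo}
Three examples follow. In the first two, $(a_j)$ is any positive sequence.
\begin{center}
\begin{tabular}{lcc}
\hline
Class & $u_j(r)$ in (\ref{rstar}) & Indices in the sum\\
\hline
$\sum|a_j\theta_j|^p\le R^p$, $0<p<2$ & $(r^2a_j^p/R^p)^{1/(2-p)}$ & $a_jr\le R$\\
$\sum a_j^2\theta_j^2\le R^2$ & $0$ & $a_jr\le R$\\
at most $k$ non-zero coordinates & $r/\sqrt k$ & all\\
\hline
\end{tabular}
\end{center}
The first line closes the gap left in \cite{LLM} for $l_p$ bodies. It requires no monotonicity or growth condition, and its constants do not depend on $p$. The last line is another form of the $l_2$ rate of \cite{CMS}.

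\begin{cor}\label{cor:rates}
Let $J=\mathbb N^*$, and let $\Theta$ be the $l_p$ body above, with $0<p<2$.
\begin{enumerate}
\item If $a_j=j^s$, $\sigma_j=\sigma j^t$ and $R=1$, with $s>0$ and $t\ge0$, then as $\sigma\to0$,
$$\rho_2^2\asymp\begin{cases}\sigma^{\frac{4s+2/p-1}{2s+2t+1/p}}&\text{if }sp>t(2-p),\\[2pt] \big(\sigma^2\ln(1/\sigma)\big)^{\frac{s}{s+t}}&\text{if }sp\le t(2-p).\end{cases}$$
\item If $\sigma_j=\sigma e^{\gamma j}$ with $\gamma>0$, then $\rho_2\asymp\sup_j(\sigma_j\wedge R/a_j)$, with constants depending only on $\alpha,\beta,\gamma$.
\end{enumerate}
\end{cor}
The rates in point 1 are those of \cite{ISS}. We include them to illustrate (\ref{rstar}).

\section{Proofs}
\subsection{Proof of the exact results}
We use Pr\'ekopa's theorem \cite{Pre} in the following form: if $E\subset\RR^n$ is convex and $Z$ is a non-degenerate Gaussian vector, then $x\mapsto\PP(x+Z\in E)$ is log-concave.

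\begin{lemma}\label{lem:bayes}
Let $\pi$ be a prior on $H\setminus\{0\}$. The law of $L_\pi$ under $\PP_0$ has no atom. Hence the most powerful level-$\alpha$ test against $\pi$ is almost surely unique, of the form $\un_{L_\pi>t}$. Its error $F(\theta)=\PP_\theta(L_\pi\le t)$ has the following properties.
\begin{enumerate}
\item $F$ is positive, continuous and log-concave on $H$.
\item For all $\theta,v\in H$, the map $s\mapsto F(\theta+sv)$ is real analytic on $\RR$.
\item If $\ip{\eta}{v}\ne0$ for some $\eta$ in the support of $\pi$, then $\inf_sF(\theta+sv)=0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Choose $i$ with $\pi(\eta_i\ne0)>0$. We can write
$$L_\pi=\int\exp\Big(\frac{\eta_iY_i-\eta_i^2/2}{\sigma_i^2}\Big)\,\Lambda_\eta\,d\pi(\eta),$$
where $\Lambda_\eta>0$ is a jointly measurable version of the likelihood ratio of $(Y_j)_{j\neq i}$. Almost surely $\int\Lambda_\eta\,d\pi<\infty$. Given the other coordinates, $L_\pi$ is then a finite strictly convex function of $Y_i$, so it takes each value at most twice. By Fubini's theorem there is no atom, and the Neyman--Pearson lemma gives the test.

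Positivity of $F$ follows from the equivalence of $\PP_\theta$ and $\PP_0$. Continuity follows from that of $\theta\mapsto\PP_\theta$ in total variation. Let
$$L_n=\int\exp\Big(\sum_{j\le n}\frac{\eta_jY_j-\eta_j^2/2}{\sigma_j^2}\Big)d\pi(\eta)=\EE_0(L_\pi\mid Y_1,\dots,Y_n).$$
This is a finite convex function of $(Y_1,\dots,Y_n)$, so $\theta\mapsto\PP_\theta(L_n\le t)$ is log-concave. If $J$ is finite, $L_N=L_\pi$. Otherwise $L_n\to L_\pi$ almost surely under $\PP_0$, hence under each $\PP_\theta$. Since there is no atom at $t$, we get $\PP_\theta(L_n\le t)\to F(\theta)$. This proves point 1.

Point 2 follows from the identity
$$F(\theta+sv)=\EE_\theta\Big[\un_{L_\pi\le t}\exp\big(s\ip{v}{Y-\theta}-s^2\|v\|_\sigma^2/2\big)\Big],$$
whose right-hand side is an entire function of $s$.

For point 3, take a ball $U$ centred at $\eta$ on which $\ip{\cdot}{v}$ does not vanish. Then $\pi(U)>0$, and the mean $\bar\eta$ of $\pi(\cdot\mid U)$ satisfies $\ip{\bar\eta}{v}\ne0$. Apply Jensen's inequality to $L_n$ and pass to the limit. With $M=\sup_U\|\cdot\|_\sigma^2/2$, this gives
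$$L_\pi\ge\pi(U)\exp\big(\ip{\bar\eta}{Y}-M\big)\quad\text{almost surely}.$$
So $F(\theta+sv)\le\PP_{\theta+sv}(\ip{\bar\eta}{Y}\le t')$ for some finite $t'$. The right-hand side tends to $0$ as $s\ip{\bar\eta}{v}\to+\infty$. \hfill$\square$

\subsubsection{Proof of Theorem \ref{th:support}}
Write $b=\beta_\alpha(A)$. It is positive, since the error against a single point is positive. The level-$\alpha$ tests form a convex weak* compact subset of $L^\infty(\PP_0)$, on which each map $\Phi\mapsto\EE_\theta\Phi$ is affine and continuous. So a minimax test $\Phi^*$ exists. By the minimax theorem \cite{Sion}, there are finitely supported priors $\pi_k$ on $A$ with $\beta_\alpha(\pi_k)\to b$.

Suppose first that $A$ is compact, and let $\pi$ be a weak limit point of $(\pi_k)$. Power functions are bounded and continuous, so
\begin{equation}\label{lf}
\int\EE_\theta(1-\Phi)\,d\pi(\theta)\ge b\quad\text{for every level-$\alpha$ test }\Phi .
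\end{equation}
Suppose now that $J$ is finite and $A$ is unbounded. Let $\pi$ be a vague limit point of $(\pi_k)$, which is a sub-probability measure on $A$. If $\Phi=1$ outside a bounded set, then $\theta\mapsto\EE_\theta(1-\Phi)$ vanishes at infinity, and (\ref{lf}) holds for $\Phi$. Any level-$\alpha$ test $\Phi$ is a pointwise limit of level-$\alpha$ tests of this kind, namely $(1-\delta)\Phi\vee\un_{\|Y\|_2>R}$ with $\delta\to0$ and $R\to\infty$ fast enough. So (\ref{lf}) holds in general. Applied to $\Phi^*$, it gives $\pi(A)=1$. In both cases $\pi$ is least favourable.

Now let $\pi$ be any least favourable prior and $\Phi^*$ any minimax test. The average error of $\Phi^*$ under $\pi$ is at most $b=\beta_\alpha(\pi)$, so $\Phi^*$ is most powerful against $\pi$. By Lemma \ref{lem:bayes}, $\Phi^*=\un_{L_\pi>t}$ almost surely. This proves point 1.

The error $F$ of this test satisfies $F\le b$ on $A$ and $\int F\,d\pi=b$. By continuity, $F=b$ on the support of $\pi$. Suppose that two distinct support points $\theta,\theta'$ are joined by a segment contained in $A$, and let $v=\theta'-\theta$. On this segment, $F\ge b$ by log-concavity and $F\le b$ by minimaxity. By analyticity, $F(\theta+sv)=b$ for all real $s$. However,
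$$\ip{\theta'}{v}-\ip{\theta}{v}=\|v\|_\sigma^2>0,$$
so one of the two support points is not orthogonal to $v$. This contradicts point 3 of Lemma \ref{lem:bayes}. \hfill$\square$

\subsubsection{Proof of Theorem \ref{th:orbit}}
Let $e_j$ be the unit vector of $H$ along the $j$th coordinate. For $g\in G$, set $Y^g_j=\sigma_j\ip{ge_j}{Y}$. Under $\PP_\theta$, the sequence $Y^g$ has law $\PP_{g^{-1}\theta}$. Thus $\Phi(Y^g)$ has the same level as $\Phi$, and its power at $\theta$ is the power of $\Phi$ at $g^{-1}\theta$. It follows that $\beta_\alpha(g\pi)=\beta_\alpha(\pi)$ for every prior $\pi$.

If $\pi$ is least favourable, each $g\pi$ satisfies (\ref{lf}), and so does their average $\bar\pi$ over $G$. Hence $\bar\pi$ is least favourable. Its support $S$ is $G$-invariant and contained in $A$, so every orbit in $S$ meets some $D_i$. By Theorem \ref{th:support}, $S\cap D_i$ has at most one point. Therefore $S$ consists of at most $m$ orbits, and the invariant measure $\bar\pi$ is a mixture of the required form.

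Let $m=1$. Since $\beta_\alpha(\pi_\theta)\le\beta_\alpha(A)$ for $\theta\in D$, the maximizers are exactly the $\theta\in D$ for which $\pi_\theta$ is least favourable. We have just shown that one exists. If $\theta$ and $\theta'$ are maximizers, then $(\pi_\theta+\pi_{\theta'})/2$ is least favourable, and Theorem \ref{th:support} gives $\theta=\theta'$. Point 2 follows from this uniqueness, because $\pi_{g\theta}=\pi_\theta$.

For $\eta\ne0$, let $F_\eta$ be the error function of the most powerful test against $\pi_\eta$. This test is unique and $\pi_\eta$ is invariant, so $F_\eta$ is $G$-invariant. Hence $F_\eta(\theta)=\int F_\eta\,d\pi_\theta\ge\beta_\alpha(\pi_\theta)$, with equality when $\eta=\theta$. In other words,
$$\beta_\alpha(\pi_\theta)=\min_{\eta\ne0}F_\eta(\theta),$$
and a minimum of log-concave functions is log-concave. This proves point 1.

Finally, if $-\mathrm{Id}\in G$, each map $\lambda\mapsto F_\eta(\lambda\theta^*)$ is even and log-concave, hence non-increasing on $[0,\infty[$. So $\beta_\alpha(\pi_{\lambda\theta^*})\ge\beta_\alpha(\pi_{\theta^*})$ for $0<\lambda<1$, and uniqueness gives point 3. \hfill$\square$

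\subsubsection{Proof of Corollaries \ref{cor:l1} and \ref{cor:sup}}
For Corollary \ref{cor:l1}, let $G=\{-1,1\}^J$ act by sign changes, and set
$$D=\Big\{\theta\in\Theta:\ \theta_j\ge0\text{ for all }j,\ \sum_j\theta_j^q\ge\rho^q\Big\}.$$
This set is convex because $q\le1$, and $A=G\cdot D$ because $\Theta$ is solid. Moreover
$$L_{\pi_\theta}=e^{-\|\theta\|_\sigma^2/2}\prod_j\cosh(\theta_jY_j/\sigma_j^2).$$
Theorem \ref{th:orbit} gives the result.

For Corollary \ref{cor:sup}, the trigonometric basis puts the model in the form (\ref{model}), with $\|f\|_\sigma=\|K*f\|_{L^2}/\sigma$. This norm is continuous on $C(\mathbb T)$, so $A$ is compact in $H$. Translations and the change of sign generate a compact group $G$ of isometries, and $A=G\cdot\{f\in\mathcal F:f(0)\ge\rho\}$. The statistic in the statement is a constant multiple of $L_{\pi_{f^*}}$. \hfill$\square$

\subsection{Proof of the lower bound}
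Let $0<r<\omega_q(\Theta)$, and let $A_r$ be the set of finitely supported $\theta\in\Theta$ with $\|\theta\|_q=r$. By solidity, every $\theta\in\Theta$ with $\|\theta\|_q>r$ dominates an element of $A_r$. In particular $A_r$ is not empty. Let $\mathcal W\subset l_2(J)$ be the closed convex hull of the sequences $(w(\theta_j/\sigma_j))_j$, $\theta\in A_r$, and let $v$ be its point of smallest norm. The coordinates of $v$ are non-negative.

We claim that $\|v\|_2\le1$. Otherwise $c=v/\|v\|_2$ satisfies $\sum_jc_jw(\theta_j/\sigma_j)\ge\|v\|_2>1$ on $A_r$. The same then holds for all $\theta\in\Theta$ with $\|\theta\|_q>r$, which gives $\omega_q(\Theta)\le r$, a contradiction.

Hence there is a simple random $\theta\in A_r$ with $\sum_j(\EE\,w(\theta_j/\sigma_j))^2\le2$. Let $\xi$ be given by the rounding condition. By (R1),
\begin{equation}\label{energy}
\sum_j\big(\EE\,w(\xi_j/\sigma_j)\big)^2\le2 .
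\end{equation}
Let $E$ be the event in (R2). On $E$, choose the vector $\eta$ as a function of $\xi$.

Set $\delta^2=(1-\alpha-\beta)/\kappa$. Let $\pi$ be the conditional law, given $E$, of $(\delta s_j\eta_j)_j$, where the $s_j$ are independent uniform signs, independent of $\xi$. This prior is carried by the elements of $\Theta$ with $l_q$ norm at least $\delta r/\kappa$. Primes denote independent copies. Since $\cosh$ is at least $1$ and increases with the modulus of its argument,
\begin{align*}
\EE_0L_\pi^2-1&=\EE\Big[\prod_j\cosh\Big(\frac{\delta^2\eta_j\eta_j'}{\sigma_j^2}\Big)-1\ \Big|\ E\cap E'\Big]\\
&\le\kappa^2\Big(\prod_j\EE\cosh\Big(\frac{\delta^2\xi_j\xi_j'}{\sigma_j^2}\Big)-1\Big).
\end{align*}
The inequality $(2k)!\ge2(k!)^2$ for $k\ge1$ gives $\cosh(\delta^2xy)\le1+\delta^4w(x)w(y)/2$. With (\ref{energy}), we obtain
$$\EE_0L_\pi^2-1\le\kappa^2(e^{\delta^4}-1)\le2(1-\alpha-\beta)^2 .$$
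The total variation distance between $\PP_0$ and the mixture is thus at most $(1-\alpha-\beta)/\sqrt2$. Every level-$\alpha$ test therefore has power less than $1-\beta$ at some point of the support of $\pi$. This shows that $\rho_q\ge\delta r/\kappa$, and Theorem \ref{th:lower} follows by letting $r$ increase to $\omega_q(\Theta)$. \hfill$\square$

\subsection{Proof of the upper bound}
The variable $e^{\epsilon_j^2/8}$ has mean $2/\sqrt3$ and variance $\sqrt2-4/3<1$. Under $\PP_0$, the series $T_c$ converges almost surely and has variance at most $1$. The level follows from Chebyshev's inequality.

For $x\ge0$, let $\Gamma(x)$ be a chi-square variable whose number of degrees of freedom is twice a Poisson variable of mean $x/2$. Then
$$\EE e^{-\lambda\Gamma(x)}=\exp\big(-\lambda x/(1+2\lambda)\big),\qquad\lambda\ge0 .$$
Comparing Laplace transforms gives two facts. The variable $(z+\epsilon_j)^2$ has the law of $\epsilon_j^2+\Gamma(z^2)$, with independent terms. Also, $\Gamma(nx)$ has the law of a sum of $n$ independent copies of $\Gamma(x)$.

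We first show that for $z\ge0$, $0\le c\le1$ and $\Gamma=\Gamma(32z^2)$,
\begin{equation}\label{one}
1-\EE\exp\big(-c(e^{\Gamma/8}-1)\big)\ge\tfrac12\big(1\wedge c\,w(z)\big).
\end{equation}
We use $1-e^{-x}\ge(1-e^{-1})(1\wedge x)$. If $z\le1$, the expectation is at most $\EE e^{-c\Gamma/8}\le e^{-3cz^2}\le e^{-cw(z)}$, which gives (\ref{one}). If $z>1$, then
$$\PP(\Gamma\le8z^2)\le e^{4z^2}\EE e^{-\Gamma/2}=e^{-4z^2}\le e^{-4}.$$
Outside this event, $e^{\Gamma/8}-1\ge w(z)$. Since $(1-e^{-4})(1-e^{-1})\ge1/2$, (\ref{one}) holds again.

Let $t=\alpha^{-1/2}+(2/\beta)^{1/2}$. Choose an integer $n\ge2t+2\ln(2/\beta)$ and set $C=\sqrt{32n}$. Put $z_j=|\theta_j|/(C\sigma_j)$ and assume that $\sum_jc_jw(z_j)\ge1$. Under $\PP_\theta$, we may represent $Y_j^2/\sigma_j^2$ as $\epsilon_j^2+\sum_{l\le n}\Gamma_{jl}$, where all terms are independent and $\Gamma_{jl}$ has the law of $\Gamma(32z_j^2)$. As $x\mapsto e^x-1$ is superadditive on $[0,\infty[$,
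$$T_c\ge T^0+S,\qquad S=\sum_j\sum_{l\le n}c_j\big(e^{\Gamma_{jl}/8}-1\big),$$
where $T^0$ has the null distribution of $T_c$. By (\ref{one}),
$$\EE e^{-S}\le\exp\Big(-\frac n2\sum_j\big(1\wedge c_jw(z_j)\big)\Big)\le e^{-n/2}.$$
Hence $\PP(S\le t)\le e^{t-n/2}\le\beta/2$. Also $\PP(T^0<-(2/\beta)^{1/2})\le\beta/2$. Outside these two events, the test rejects.

Finally, let $r>\omega_q(\Theta)$, and choose $c$ for which the supremum in (\ref{omega}) is less than $r$. If $\theta\in\Theta$ and $\|\theta\|_q\ge Cr$, then $\theta/C$ belongs to $\Theta$ and has norm at least $r$. So $\sum_jc_jw(\theta_j/(C\sigma_j))>1$. This proves Theorem \ref{th:upper}. \hfill$\square$

\subsection{Proof of the rates in $l_2$ norm}
\subsubsection{Proof of Proposition \ref{pr:bv}}
Fix $\tau$ with $V=V(\tau)<\infty$. Set $c_j=\sigma_j^2e^{-\tau_j^2/2}/V$, or $c=0$ if $V=0$. We have $w(z)\ge z^2e^{z^2/2}$. So $|\theta_j|>\sigma_j\tau_j$ implies $\theta_j^2\le Vc_jw(\theta_j/\sigma_j)$. If $\theta\in\Theta$ and $\sum_jc_jw(\theta_j/\sigma_j)\le1$, it follows that $\|\theta\|_2^2\le V+B(\tau)$. This proves the first inequality.

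Conversely, let $r>\omega_2(\Theta)$, and choose $c$ for which the supremum in (\ref{omega}) is less than $r$. Define $\tau_j$ by
$$\sigma_j^2e^{-\tau_j^2/2}=\sigma_j^2\wedge r^2c_j ,$$
so that $V(\tau)\le r^2$. Given $\theta\in\Theta$, put $\eta_j=(|\theta_j|\wedge\sigma_j\tau_j)/\sqrt2$. If $|\zeta|\le\eta$, then $\zeta\in\Theta$ and
$$c_j\,w(\zeta_j/\sigma_j)\le\zeta_j^2/r^2\quad\text{for all }j.$$
This is clear when $\tau_j$ is $0$ or $\infty$, and otherwise it follows from $w(z)\le z^2e^{z^2}$. By the choice of $c$, no such $\zeta$ has norm $r$. Hence $\|\eta\|_2\le r$, and $B(\tau)\le2r^2$. \hfill$\square$

\subsubsection{Proof of Theorem \ref{th:explicit}}
By Proposition \ref{pr:round}, $\Theta_\varphi$ is $128$-roundable in $l_2$. In view of Theorems \ref{th:lower} and \ref{th:upper} and Proposition \ref{pr:bv}, it is enough to prove
$$r_*^2/2\le\cR(\Theta_\varphi)\le2r_*^2 .$$
The assumptions make $\varphi_j$ continuous on $]0,\infty[$. Write $u_j=u_j(r)$. For $t>0$, we have $\varphi_j(t)\le t^2/r^2$ if and only if $t\ge u_j$. Moreover $\varphi_j(u_j)=u_j^2/r^2$ when $u_j$ is finite.

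Let $r$ satisfy the inequality in (\ref{rstar}). Set $\tau_j=u_j/\sigma_j$ if $u_j\le r$, and $\tau_j=\infty$ otherwise. Then $V(\tau)\le r^2$. For $\theta\in\Theta_\varphi$, we claim that
$$\theta_j^2\wedge\sigma_j^2\tau_j^2\le r^2\varphi_j(|\theta_j|).$$
If $|\theta_j|<u_j$, this follows from the definition of $u_j$. If $u_j\le r$ and $|\theta_j|\ge u_j$, it follows from the monotonicity of $\varphi_j$. There is no other case: if $u_j>r$, then $\varphi_j(r)>1$, so $|\theta_j|<r<u_j$. Summing over $j$ gives $B(\tau)\le r^2$, and hence $\cR\le2r_*^2$.

Conversely, suppose that $V(\tau)+B(\tau)<s^2$, and take $r=s\sqrt2$. Define
$$I=\{j:\ u_j\le r,\ \tau_j>1\vee(u_j/\sigma_j)\},\qquad v_j=r\wedge(u_j\vee\sigma_j).$$
For $j\in I$ we have $u_j\le v_j\le\sigma_j\tau_j$ and $\varphi_j(v_j)\le v_j^2/r^2$. If $I'\subset I$ is finite and $\sum_{I'}v_j^2\le r^2$, the vector $v\un_{I'}$ thus belongs to $\Theta_\varphi$, and
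$$\sum_{j\in I'}v_j^2\le B(\tau)<s^2 .$$
Applied to singletons, this gives $v_j<s$, and therefore $v_j\ge\sigma_j$. Since $r^2=2s^2$, we may add the indices one at a time and conclude that $\sum_Iv_j^2\le s^2$. So $\sum_I\sigma_j^4\le s^4$.

Every other index with $u_j\le r$ has $\tau_j\le1$ or $\tau_j\le u_j/\sigma_j$. In both cases $e^{-u_j^2/\sigma_j^2}\le e\cdot e^{-\tau_j^2}$. The sum in (\ref{rstar}) is therefore at most $s^4+eV(\tau)^2\le4s^4=r^4$. This gives $r_*^2\le2\cR$. \hfill$\square$

\subsubsection{Proof of Corollary \ref{cor:rates}}
Let $Q(r)$ be the sum in (\ref{rstar}) divided by $r^4$. It is a non-increasing function of $r$. For point 1, set $d=sp/(2-p)-t$.

\emph{First case: $d>0$.} Here $u_j/\sigma_j=(j/M)^d$ with $M=(\sigma r^{-2/(2-p)})^{1/d}$. Let $M_0=\sigma^{-1/(s+t+1/(2p))}$ and $r_0^2=\sigma^2M_0^{2t+1/2}$, which is the announced rate. For $r=\lambda r_0$ with $\lambda$ fixed, $M=\lambda^{-2/((2-p)d)}M_0$ tends to infinity. For small $\sigma$, every $j\le M$ satisfies $u_j\le\sigma M^t\le r$. Hence $Q(r)\asymp\sigma^4M^{4t+1}/r^4$, which is a negative power of $\lambda$. So $r_*\asymp r_0$.

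\emph{Second case: $d\le0$.} Set $D=r^{-1/s}$ and $x=r^{1+t/s}/\sigma$. The sum runs over $j\le D$, and $u_j/\sigma_j=x(j/D)^d$. For $D\ge2$, keeping the indices $j\ge D/2$ for the lower bound,
$$c\,Dx^{-4}e^{-Cx^2}\le Q(r)\le Dx^{-4}e^{-x^2},$$
where $c$ and $C$ depend only on $s,t,p$. If $x=\lambda\sqrt{\ln(1/\sigma)}$, then $\ln D\sim\ln(1/\sigma)/(s+t)$. So $Q(r)\to0$ for large $\lambda$, and $Q(r)\to\infty$ for small $\lambda$.

For point 2, let $\mu=\sup_j(\sigma_j\wedge R/a_j)$. If $r>\mu$, every index in the sum has $\sigma_j\le\mu$, so the sum is at most $\mu^4/(1-e^{-4\gamma})$. If $r<e^{-1/4}\mu$, some index in the sum has $\sigma_j>e^{1/4}r$. As $u_j\le r$, its term alone exceeds $r^4$. Hence $r_*\asymp\mu$. \hfill$\square$

\section{Appendix}
{\bf Proof of Proposition \ref{pr:round}.} Let $\theta$ be a simple random element of $\Theta$ with $\|\theta\|_q=r$. The constructions for points 1 and 2 follow standard rounding arguments \cite{BKNS,CVZ}.

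For $0<b\le1$, let $\xi$ have independent coordinates, with $\xi_j$ distributed as $|\theta_j|$ times an independent Bernoulli variable of parameter $b$. Condition (R1) holds. Since $\xi_j\le r$ and $\EE\|\xi\|_q^q=br^q$, we have $\EE\|\xi\|_q^{2q}\le2br^{2q}$. Suppose that we construct $\eta\in\Theta$ with $|\eta|\le\xi$ and $\EE\|\eta\|_q^q\ge br^q/2$. The Paley--Zygmund inequality then gives
\begin{equation}\label{pz}
\PP\big(\|\eta\|_q^q\ge br^q/4\big)\ge b/32 .
\end{equation}

\emph{Point 1.} Take $b=1/(4\Delta)$. Say that constraint $i$ involves $j$ if $\varphi_{ij}\not\equiv0$. Keep the index $j$ if
$$\sum_{k\ne j}\varphi_{ik}(\xi_k)\le1/2\quad\text{for every constraint $i$ involving }j.$$
Set $\eta_j=\xi_j$ if $j$ is kept, and $\eta_j=0$ otherwise. The event that $j$ is kept is independent of $\xi_j$. By Markov's inequality, it has probability at least $1-2b\Delta=1/2$. So $\EE\|\eta\|_q^q\ge br^q/2$.

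It remains to check a given constraint $i$. If it involves a kept index $j$ with $\varphi_{ij}(\xi_j)\le1/2$, its total is at most $1$. Otherwise, each kept index that it involves contributes more than $1/2$. There is then at most one such index $j$, and $\varphi_{ij}(\xi_j)\le1$ because $\theta\in\Theta$. Hence $\eta\in\Theta$, and (\ref{pz}) gives (R2).

\emph{Point 2.} Take $b=1$, with $\xi$ independent of $\theta$. Let $\eta$ be the restriction of $\xi$ to the independent set that the greedy algorithm selects for the weights $\xi_j^q$. With $X_s=\{j:\xi_j^q>s\}$, we have
$$\|\eta\|_q^q=\int_0^\infty\mathrm{rank}(X_s)\,ds .$$
The set $S_s=\{j:|\theta_j|^q>s\}$ is independent in the matroid, so $|S_s|\le\mathrm{rank}(X_s)+|S_s\setminus\mathrm{span}(X_s)|$. Since $\PP(j\in S_s)=\PP(j\in X_s)$,
\begin{align*}
\EE|S_s\setminus\mathrm{span}(X_s)|&\le\sum_j\PP(j\in X_s)\,\PP\big(j\notin\mathrm{span}(X_s\setminus\{j\})\big)\\
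&=\EE\big|\{j\in X_s:\ j\notin\mathrm{span}(X_s\setminus\{j\})\}\big|\le\EE\,\mathrm{rank}(X_s).
\end{align*}
Integrating over $s$ gives $r^q\le2\EE\|\eta\|_q^q$, and (\ref{pz}) applies.

\emph{Point 3.} Take the deterministic vector $\xi_j=\eta_j=(\EE|\theta_j|^q)^{1/q}$. It belongs to $\Theta$ and has norm $r$. As $q\le2$, we have $\xi_j^2\le\EE\theta_j^2$, and (R1) follows from Jensen's inequality. \hfill$\square$

\end{document}
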